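\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\vspace{0.4cm}}
\newcommand{\Dem}{\noindent{\sc Proof:\ \ }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\On}{\mathcal{O}_n}
\newcommand{\Oh}{\widehat{\mathcal{O}}_n}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{\bf Semiquasihomogeneity and Bernstein polynomial\\ for hypersurface singularities with small $\mu-\tau$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp quantitative form of K.~Saito's theorem on quasihomogeneous singularities: an isolated hypersurface singularity of multiplicity $m$ in $n$ variables with $\mu-\tau<(n-1)(m-2)-1$ is semiquasihomogeneous. We also classify the singularities with $\mu-\tau=1$ in every dimension. When $\mu-\tau$ is small, we determine the whole Bernstein polynomial and obtain a sharp converse of the Hertling--Stahlke inequality.
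\end{abstract}

\noindent{\it Keywords: Tjurina number, semiquasihomogeneous singularities, Bernstein polynomial.}\\
\noindent{2020 AMS Classification:} 32S25, 32S05, 14F10, 14H20.

\section{Introduction}

Let $f\in\On=\C\{X_1,\ldots,X_n\}$ define an isolated hypersurface singularity. We write $\mm$ for the maximal ideal, $J(f)$ for the Jacobian ideal and $A_f=\On/J(f)$. The Milnor and Tjurina numbers are $\mu_f=\dim A_f$ and $\tau_f=\dim A_f/fA_f$. Let $\mathcal S_f\subset(-1,n-1)$ be the spectrum of $f$, and $\mathcal R_f$ the set of roots of its reduced Bernstein polynomial $\widetilde b_f$.

By a theorem of K.~Saito \cite{KS}, proved earlier by Zariski \cite{Z} for plane branches, $\mu_f=\tau_f$ holds exactly when $f$ is quasihomogeneous in suitable coordinates. In that case $\mathcal R_f=-(\mathcal S_f+1)$. In general these numbers are shifted by integers, and the total shift is the colength $\Delta_f=\dim\widetilde{H''}/H''$ of the Brieskorn lattice in its saturation. Hertling and Stahlke \cite[Proposition 3.5]{HS} showed that
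\begin{equation}\label{HSineq}
\mu_f-\tau_f\leq\Delta_f .
\end{equation}

Small positive values of $\mu_f-\tau_f$ have been studied mainly for plane branches. There $\mu_f-\tau_f=\sharp\Lambda_f\setminus\Gamma_f$ counts the values of differentials outside the value semigroup. Bayer and Hefez \cite{BH} classified the branches for which this number is $1$ or $2$, and Watari \cite{Wat} treated the value $3$. For branches with one Puiseux pair, Guimar\~aes and Hernandes \cite{GH}, extending work of Senovilla-Sanz \cite{SS}, attached an explicit shifted root to each element of $\Lambda_f\setminus\Gamma_f$. They found all of $\mathcal R_f$ in some classes, among them the branches with $\mu_f-\tau_f=1$; see \cite{AM} for further developments. In more variables, $\widetilde b_f$ can be computed by the methods of \cite{BGMM} and \cite{MS2} for germs which are already known to be {\it semiquasihomogeneous}. This means that in some coordinates $f=f_0+h$, where $f_0$ has an isolated singularity and is quasihomogeneous of weight $1$ for positive weights $w=(w_1,\ldots,w_n)$, and every monomial of $h$ has weight greater than $1$. We put $|w|=\sum w_i$.

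Here we show that such a structure is forced, in every dimension, as soon as $\mu_f-\tau_f$ is small. By the splitting lemma we may assume that $n\geq2$ and that $f$ has multiplicity $m\geq3$. Put
$$r:=(n-1)(m-2)-1 .$$
Our main result (see Theorem \ref{main}) is the implication
$$\mu_f-\tau_f<r\quad\Longrightarrow\quad f\ \mbox{is semiquasihomogeneous}.$$
In fact, it is enough that $\mm^{r-1}f\subset J(f)$. Whenever $r\geq1$, there are germs with $\mu_f-\tau_f=r$ that are not semiquasihomogeneous (see Proposition \ref{sharp}), so the bound is optimal.

The same method settles the first case after Saito's theorem, with no restriction on dimension or multiplicity. We prove (see Theorem \ref{one}) that, up to stable contact equivalence, the germs with $\mu_f-\tau_f=1$ are the cusps $T_{a,b,c}$ and the polynomials $f_0+\Hess(f_0)$, with $f_0$ quasihomogeneous and $n-2|w|>1$.

We then turn to the Bernstein polynomial. If $2(\mu_f-\tau_f)\leq r$, we give a closed formula for $\widetilde b_f$ (see Theorem \ref{roots}). If $\mu_f-\tau_f\leq r$, we complement (\ref{HSineq}) with the sharp inequality
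$$\Delta_f\leq\binom{\mu_f-\tau_f+n-1}{n}$$
(see Theorem \ref{converse} and Example \ref{equality}).

The proof of the main result starts from the observation that $f$ admits Euler vector fields locally away from the origin. When $\mu_f-\tau_f$ is small, these fields can be chosen with a common linear part, whose eigenvalues turn out to be the weights. We study each local field by Saito's method \cite{KS}, based on the Poincar\'e--Dulac normal form. The obstruction to finding global coordinates lies in a local cohomology module, and it vanishes by a weight estimate in the spirit of Teleman's quantization theorem \cite{T}. The double complex we use is that of classical local duality. Related descriptions of the ideals $J:\mm^\ell$ appear in \cite{CGHPU}, and Wahl \cite{Wah} constructed Euler fields on resolutions of Gorenstein surfaces.

\section{Koszul Complexes and Local Euler Fields}

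In this section we construct the local Euler fields and obtain a criterion for semiquasihomogeneity, on which Theorem \ref{main} and Theorem \ref{one} both rest. Isolated singularities are finitely determined, so formal changes of coordinates are harmless, and we allow $f\in\Oh=\C[[X_1,\ldots,X_n]]$. Unless otherwise stated, $n\geq2$ and $m\geq3$. We set
$$\ell_f:=\min\{\ell\geq0;\ \mm^\ell f\subset J(f)\}\leq\dim fA_f=\mu_f-\tau_f .$$

Fix $v\in\mathbb Q^n$ with $0<v_i<\frac12$. For $I\subset\{1,\ldots,n\}$, consider the formal series in the monomials $X^b$, where $b\in\mathbb Z^n$ and $b_i\geq0$ for $i\notin I$. Let $R_I$ be the ring of those series having only finitely many terms with $v\cdot b$ below any given bound. Thus $R_\emptyset=\Oh$, and we write $R_i=R_{\{i\}}$. With anticommuting variables $e_1,\ldots,e_n,\theta_1,\ldots,\theta_n$, put
$$C=\bigoplus_{q,p}C^{q,p},\qquad C^{q,p}=\bigoplus_{|I|=q,\ |K|=p}R_I\,e_I\theta_K .$$
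We identify a vector field $\sum\xi_i\partial_i$ with $\sum\xi_i\theta_i$.

For any vector $a$, the {\it $a$-degree} of a term $X^be_I\theta_K$ is
$$a\cdot b+\sum_{k\in K}(1-a_k).$$
A bound on the $a$-degree of a series always refers to all its terms. In particular, a vector field of $a$-degree $>1$ raises the $a$-degree of functions. We say {\it degree} for $v$-degree and {\it weight} for $w$-degree. We also use the vector $o=(\frac1m,\ldots,\frac1m)$.

Let $\delta$ be left multiplication by $\sum e_i$. For $g\in\Oh$, let
$$\iota_g=\sum g_{X_i}\frac{\partial}{\partial\theta_i}\qquad\mbox{and}\qquad d_g=\delta+\iota_g .$$
Then $\delta^2=\iota_g^2=\delta\iota_g+\iota_g\delta=0$. By a {\it cocycle of $g$} we mean an element $\Theta=\sum_{p=0}^n\Theta_p$, with $\Theta_p\in C^{p,p}$, such that $d_g\Theta=0$. Writing $\Theta_1=\sum e_i\eta_i$, we get vector fields $\eta_i$ with coefficients in $R_i$ such that
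$$\eta_i(g)=\Theta_0 .$$
We call them the {\it local fields} of $\Theta$.

If $\chi$ is a vector field of degree $>1$ with coefficients in $\Oh$, its Lie derivative $\mathcal L_\chi$ acts on $C$. It raises degrees, commutes with $\delta$, and satisfies $[\mathcal L_\chi,\iota_g]=\iota_{\chi(g)}$. Hence $\exp\mathcal L_\chi$ takes cocycles of $g$ to cocycles of $\exp(\chi)g$.

Let $\pi$ be the projection of $C$ onto the terms whose exponents are all negative. The space $E=\pi(C^{n,n})$ consists of finite sums, and it is an $\Oh$-module under $g\cdot u=\pi(gu)$. Put
$$E_g=\{u\in E;\ \pi(\iota_gu)=0\}=(0:_EJ(g)).$$
Define an operator $\kappa$ on $C$ as follows. On $X^be_I\theta_K$ it is $\partial/\partial e_j$, where $j$ is the first index with $b_j\geq0$, and it is zero if there is no such index. Then $\kappa$ preserves all $a$-degrees, and $\delta\kappa+\kappa\delta=1-\pi$.

\begin{lemma}\label{stairs} Let $g\in\Oh$.
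\begin{enumerate}
\item If $u\in E_g$, then $\nu_g(u):=\sum_j(-\kappa\iota_g)^ju$ is a cocycle and $\pi\nu_g(u)=u$.
\item If $\Theta$ is a cocycle, then $\pi\Theta\in E_g$. If $\pi\Theta=0$, then $\Theta=d_g\Xi$, where $\Xi=\sum_j(-\kappa\iota_g)^j\kappa\Theta$.
\item If $g$ has an isolated singularity, then $u\mapsto\nu_g(u)_0$ induces an isomorphism of modules $E_g\to A_g$.
\end{enumerate}
\end{lemma}
\Dem Write $\iota=\iota_g$. An element $x$ killed by $\delta$ and by $\pi$ equals $\delta\kappa x$.

For item 1, put $\Phi_n=u$ and $\Phi_{p-1}=-\kappa\iota\Phi_p$. The identity $\delta\Phi_{p-1}=-\iota\Phi_p$ holds for $p=n$ because $\pi\iota u=0$. It follows for smaller $p$ by induction, as $\delta\iota\Phi_p=\iota^2\Phi_{p+1}=0$.

For item 2, applying $\pi$ to $\delta\Theta_{n-1}+\iota\Theta_n=0$ gives $\pi\Theta\in E_g$. The components of $\Xi$ are $\Xi_p=\kappa(\Theta_p-\iota\Xi_{p+1})\in C^{p-1,p}$. If $\pi\Theta=0$, the same induction gives $\delta\Xi_p=\Theta_p-\iota\Xi_{p+1}$ for all $p$, with $\Xi_0=0$.

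Thus $\pi$ identifies $H^0(C,d_g)$ with $E_g$, where $C$ is graded by $q-p$. If the singularity is isolated, then $J(g)R_I=R_I$ for $I\neq\emptyset$, so the subcomplex $\bigoplus_{q>0}C^{q,p}$ is acyclic. The quotient is the Koszul complex of the partial derivatives of $g$, whose $H^0$ is $A_g$. This proves item 3.
\cqd

We will use the following consequences of these formulas. If $g$ has $a$-degree $\geq1$, then lower bounds on the $a$-degree pass from $u$ to $\nu_g(u)$ and from $\Theta$ to $\Xi$. If $g$ has $a$-degree exactly $1$, both constructions preserve $a$-degrees. Finally, the exponents occurring in $\nu_g(u)$ are bounded below, and $\nu_g(u)$ does not depend on $v$.

Let $u_f\in E_f$ correspond to the class of $f$ in $A_f$. Every cocycle $\Theta$ of $f$ with $\Theta_0=f$ satisfies $\pi\Theta=u_f$. To produce one, choose a formal vector field $\xi$ such that
\begin{equation}\label{xi}
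f=\xi(f)+\nu_f(u_f)_0,\qquad\mbox{and put}\qquad\Theta^f:=\nu_f(u_f)+d_f\xi .
\end{equation}
Since $\mm^{\ell_f}$ kills $u_f$, every exponent $b$ in $u_f$ satisfies $\sum(-b_i-1)\leq\ell_f-1$. Therefore
\begin{equation}\label{order}
u_f\ \mbox{has $o$-degree}\ \geq\ \frac{n(m-2)+1-\ell_f}{m}=1+\frac{r-\ell_f}{m}.
\end{equation}

\begin{lemma}\label{vanish}
If $\ell_f\leq r$, then $\xi$ vanishes at the origin.
\end{lemma}
\Dem Suppose that $\xi_1(0)\neq0$. Then $\xi(f),f_{X_2},\ldots,f_{X_n}$ generate $J(f)$. Take a nonconstant formal arc $\varphi(T)$ through $0$ on which $f_{X_2},\ldots,f_{X_n}$ vanish. The ideal $\varphi^*J(f)$ is nonzero and is generated by $\varphi^*\xi(f)$. By the chain rule, $\varphi^*f\in T\varphi^*J(f)$.

Choose $i$ such that $\varphi_i$ has the least order, and let $\eta_i$ be the corresponding local field of $\nu_f(u_f)$. By (\ref{order}), its coefficients involve only monomials of positive total degree, so they pull back into $T\C[[T]]$. Hence $\xi(f)=f-\eta_i(f)$ pulls back into $T\varphi^*J(f)$, a contradiction.
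\cqd

For $w\in\C^n$, let $S=\sum w_iX_i\partial_i$. Assume that $f$ has degree $\geq1$. A cocycle $\Theta$ of $f$ will be called an {\it Euler cocycle with weights $w$} if $\Theta_0=f$ and $\Theta-d_fS$ has degree $>1$.

\begin{lemma}\label{exist}
Suppose that $f$ has degree $\geq1$, that $u_f$ has degree $>1$, and that $\xi-\xi^0$ has degree $>1$ for some linear field $\xi^0$ of degree $1$. After a linear change of coordinates preserving degrees, the same holds with $\xi^0=S+N$, where $N$ is a combination of fields $X_j\partial_i$ with $j>i$, $v_j=v_i$ and $w_j=w_i$.

In these coordinates, $\Theta^f$ is an Euler cocycle with weights $w$ with respect to every rational $v'$ close enough to $v$ such that $v'_i\geq v_i$ for all $i$ and $N$ has $v'$-degree $>1$. For instance, one can take $v'_i=v_i+\varepsilon i$.
\end{lemma}
\Dem The Jordan form is reached by elementary changes $\phi=\exp(cX_j\partial_i)$ with $v_i=v_j$. Such a change acts on the complex built from any vector $v''$ with $v''_j>v''_i$, and it preserves $v$-degrees. Hence $\phi\nu_f(u_f)$ is a cocycle of $\phi f$ of $v$-degree $>1$, and its image by $\pi$ is $u_{\phi f}$. By Lemma \ref{stairs}, it differs from $\nu_{\phi f}(u_{\phi f})$ by $d_{\phi f}\Xi$, with $\Xi$ of $v$-degree $>1$. So $\phi\xi+\Xi_1$ satisfies (\ref{xi}) for $\phi f$, which proves the first claim.

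Now $\nu_f(u_f)$ and $\xi-\xi^0$ have exponents bounded below, and their $v$-degrees are $>1$ and lie in a discrete set. Thus they have $v'$-degree $>1$ for $v'$ near $v$. Since $f$ has $v'$-degree $\geq1$, the second claim follows.
\cqd

\begin{lemma}\label{models}
Let $\Theta$ be an Euler cocycle with weights $w$ and local fields $\eta_i$. For each $i$ there is $F_i\in R_i$, of weight $1$ and degree $\geq1$, with the following properties.
\begin{enumerate}
\item The partial derivatives of $F_i$ generate the unit ideal of $R_i$.
\item Let $a\in\mathbb R^n$. If $f$ and $\eta_i$ have $a$-degree $\geq1$, and the terms of $\eta_i$ of weight $\neq1$ have $a$-degree $>1$, then $F_i-f$ has $a$-degree $>1$.
\end{enumerate}
Moreover, for each $i$ there are an index $j(i)$ and an integer $c_i\geq2$ such that
\begin{equation}\label{rel}
c_iw_i+w_{j(i)}=1\leq c_iv_i+v_{j(i)},
\end{equation}
and the $w_i$ are rational numbers in $(0,\frac12)$.
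\end{lemma}
\Dem The field $\eta_i-S$ has degree $>1$. Among its terms of weight $\neq1$, let $\zeta$ be the sum of those of least degree. On fields of weight $\omega$, the operator $[S,\cdot]$ is multiplication by $\omega-1$. So there is a field $\chi$, with the same monomials as $\zeta$, such that $[\chi,S]=-\zeta$. Applying $\exp\mathcal L_\chi$ to the pair $(\eta_i,f)$ over $R_i$ removes $\zeta$.

Iterating, we obtain in the limit a pair $(\eta,F_i)$ such that $\eta(F_i)=F_i$, where $\eta$ has weight $1$ and $\eta-S$ has degree $>1$. Each weight component of $F_i$ satisfies the same equation, and its terms of least degree show that its weight is $1$. Item 2 holds because every $\chi$ used has $a$-degree $>1$. Since $J(f)R_i=R_i$, some field over $R_i$ sends $f$ to $1$. Transporting this field gives item 1.

Setting $X_j=0$ for all $j\neq i$ defines a ring homomorphism $R_i\to\C((X_i))$, which cannot kill every partial derivative of $F_i$. Hence $F_i$ contains a monomial $X_i^{c_i}X_{j(i)}$. This gives (\ref{rel}), and $c_i\geq2$ because all $v_j<\frac12$.

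So $w$ is the unique fixed point of the affine map $x\mapsto((1-x_{j(i)})/c_i)_i$, which is a contraction of $\C^n$ for the maximum norm. This map has rational coefficients and preserves $[0,\frac12]^n$. Thus $w\in\mathbb Q^n\cap[0,\frac12]^n$, and (\ref{rel}) gives first $w_i>0$ and then $w_i<\frac12$.
\cqd

\begin{remark}\label{colength}
An ideal of $\Oh$ which generates the unit ideal of every $R_i$ has finite colength. Indeed, truncate the coefficients in an expression of $1$ and clear denominators. This gives an element of the ideal whose part of least degree is a power of $X_i$.
\end{remark}

We now arrive at the criterion.

\begin{proposition}\label{criterion}
Suppose that $f$ has an Euler cocycle with weights $w$. There is a formal change of coordinates, composed of maps $\exp\chi$ with $\chi$ of degree $>1$ and weight $<1$, after which one of the following holds:
\begin{itemize}
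\item[i)] $f$ is semiquasihomogeneous with weights $w$ in these coordinates;
\item[ii)] for some $k>1$, all terms of $f$ and $u_f$ of degree $<k$ have weight $\geq1$, and $u_f$ has a term of degree $k$ and weight $<1$.
\end{itemize}
\end{proposition}
\Dem Let $\Theta$ be the cocycle, and let $\bar f$ be the part of $f$ of degree $1$, which may be zero. The part of $\Theta$ of degree $1$ is $S(\bar f)+\delta S$. Thus $\bar f=S(\bar f)$, and this part has weight $1$.

Suppose that $\Theta$ has terms of weight $<1$. Let $k>1$ be their least degree, let $\Psi$ be the sum of those of degree $k$, and put $\psi=\Psi_0$. We collect the terms of degree $k$ and weight $<1$ in $d_f\Theta=0$. Since $\Theta_0=f$, a term of $f$ and a term of $\Theta$ which both have degree $<k$ contribute only in weight $\geq1$. What remains is $d_{\bar f}\Psi+\iota_\psi\delta S=0$, that is,
\begin{equation}\label{obstruction}
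d_{\bar f}\big(\Psi-S(\psi)\big)=0 .
\end{equation}

If $\pi\Psi\neq0$, we are in case ii), because $\pi\Theta=u_f$. Otherwise, Lemma \ref{stairs} gives $\Psi-S(\psi)=d_{\bar f}\Xi$, with $\Xi$ of degree $k$ and weight $<1$. Its component $\zeta=\Xi_1$ is a polynomial vector field. Replace $\Theta$ by $\Theta-d_f(\Xi-\zeta)$. This does not change $\Theta_0$ or the terms of degree $<k$, and now $\Psi=\psi+\delta\zeta$.

Next, choose $\chi$ with the same monomials as $\zeta$ and $[\chi,S]=-\zeta$, and apply $\exp\mathcal L_\chi$ to $f$ and $\Theta$. In degrees $\leq k$, this only adds $\chi(\bar f)-\delta\zeta$ to $\Theta$. We obtain an Euler cocycle for which $\Psi=\psi\in C^{0,0}$. Equation (\ref{obstruction}) for the new cocycle says that $\psi=S(\psi)$. Since $\psi$ has weight $<1$, it is zero.

If case ii) never occurs, the process converges to an Euler cocycle of weight $\geq1$. Then $f$ has weight $\geq1$; let $f_0$ be its part of weight $1$. By Lemma \ref{models}, with $a=w$, we have $F_i=f_0$ for every $i$. By Remark \ref{colength}, the singularity of $f_0$ is isolated.
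\cqd

\section{Semiquasihomogeneous germs}

We begin with some standard facts, which can be found in \cite[Chapter 12]{AGV}.

\begin{remark}\label{standard}
Let $f=f_0+h$ be semiquasihomogeneous, and put $\hat c=n-2|w|$. Then $\mu_f=\prod(1/w_i-1)$. The partial derivatives of $f_0$ form a regular sequence. So each element of $J(f)$ of weight $\geq\gamma$ is $\zeta(f)$ for a field $\zeta$ of weight $\geq\gamma$, and $A_{f_0}$ is the graded algebra of $A_f$. The ideal $J(f)$ contains all series of weight $>\hat c$. The socle of $A_f$ is spanned by $\Hess(f_0)$, which has weight $\hat c$.

By a change of coordinates preserving the weight filtration, we can put $h$ in any given graded complement of $J(f_0)$. If $f$ is congruent modulo $J(f)$ to a series of weight $\geq\beta$, then this $h$ has weight $\geq\beta$. Otherwise, the initial form of $f-S(f)$ would be a nonzero element of both the complement and $J(f_0)$.
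\end{remark}

The following estimate will exclude the second case of Proposition \ref{criterion}.

\begin{lemma}\label{weights}
Let $w\in\mathbb Q^n$, and let $g$ be a form of total degree $m$ which has weight $1$. Put $Z=\{i;\ w_i<\frac1m\}$. Suppose that $0$ is the only critical point of $g$ lying in the subspace $\{X_i=0;\ i\in Z\}$. Then $|w|\leq\frac nm$, and every term of an element of $E_g$ satisfies
$$\mbox{weight}\ \geq\ o\mbox{-degree}+\frac nm-|w| .$$
\end{lemma}
\Dem Put $\epsilon_i=w_i-\frac1m$, and call {\it excess} the weight minus the $o$-degree. Let $C'\subset C$ be the subcomplex of finite sums, with differential $d_g$. It is graded by the excess, and $H^0(C')=E_g$ by the formulas of Lemma \ref{stairs}. Let $C_Z$ be its quotient by the terms with $I\not\subset Z$.

Multiplication by $g_{X_j}$ on $C_Z$ is homotopic to zero, by means of $\theta_j$. For $i\in Z$, the localization $C_Z[X_i^{-1}]$ is contractible, by means of $\partial/\partial e_i$. By the hypothesis, the cohomology of $C_Z$ is therefore supported at the origin. The kernel of $C'\to C_Z$ has a finite filtration whose quotients are, up to shift, the localizations of $C_Z$ at nonempty sets of variables outside $Z$. These are acyclic, so $C'\to C_Z$ is a quasi-isomorphism.

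The $\delta$-cohomology of $C_Z$ is spanned by the terms $X^be_Z\theta_K$ with $b_i<0$ for $i\in Z$ and $b_i\geq0$ for $i\notin Z$. Let $k_i=1$ for $i\in K$, and $k_i=0$ otherwise. Then $(b_i+1-k_i)\epsilon_i\geq0$ for every $i$. Hence the excess of such a term is
$$\sum(b_i-k_i)\epsilon_i\geq-\sum\epsilon_i=\frac nm-|w|,$$
and the same bound holds in $E_g$. Finally, the term with exponent $(-1,\ldots,-1)$ belongs to $E_g$ and has excess $2(\frac nm-|w|)$. So $\frac nm-|w|\geq0$.
\cqd

We can now prove the main result.

\begin{theorem}\label{main}
Let $f\in\On$, $n\geq2$, have an isolated singularity of multiplicity $m\geq3$. Suppose that $\mu_f-\tau_f<r=(n-1)(m-2)-1$, or only that $\ell_f<r$. Then $f$ is semiquasihomogeneous. More precisely, in suitable coordinates $f=f_0+h$, where $h$ is a polynomial of weight at least
$$\beta:=n-|w|-\frac{n+\ell_f-1}{m}>1 .$$
\end{theorem}
\Dem By (\ref{order}) and Lemma \ref{vanish}, the hypotheses of Lemma \ref{exist} hold for the vector $o$. We use the coordinates given there. By Lemma \ref{models}, the $w_i$ are positive rational numbers. Hence $\Theta^f$ is also an Euler cocycle with respect to
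$$v_i=\frac1m+\varepsilon w_i+\varepsilon^2i,$$
for every small rational $\varepsilon>0$. We use this $v$ in the rest of the proof.

Let $g$ be the part of $f$ of total degree $m$. Each local field of $\Theta^f$ is the sum of $\xi^0$, which has weight $1$, and of terms of $o$-degree $>1$. By Lemma \ref{models}, with $a=o$, the series $F_i-g$ has total degree $>m$. In particular, $g$ has weight $1$.

Let us check the hypothesis of Lemma \ref{weights}. The critical points of $g$ in the subspace in question form a cone, invariant under the flow of $S$. If this cone is nonzero, the flow has a fixed point on its projectivization. So $g$ has a nonzero critical point in
$$W=\{X_j=0;\ w_j\neq\omega\}\qquad\mbox{for some}\ \omega\geq\tfrac1m .$$
Let $w_i=\omega$. The restriction of $\partial_jF_i$ to $W$ has weight $1-w_j<1$, hence total degree $<m$. Thus it coincides with the restriction of $g_{X_j}$. By Lemma \ref{models} and Remark \ref{colength}, applied on $W$, the restrictions of the $g_{X_j}$ have no common zero other than $0$. This is a contradiction, so Lemma \ref{weights} applies.

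Now apply Proposition \ref{criterion}. For small $\varepsilon$, a linear field of weight $<1$ has degree $<1$. So the change of coordinates is tangent to the identity, and it does not affect $g$. The inequality (\ref{order}) remains valid.

Suppose that we are in case ii), and let $k'$ be the $o$-degree of the term of $u_f$ mentioned there. The possible exponents of $u_f$ form a finite set depending only on $n$ and $\ell_f$. Hence, if $\varepsilon$ was chosen small enough, all terms of $f$ and $u_f$ of $o$-degree $<k'$ have degree $<k$, and thus weight $\geq1$. Let $u'\neq0$ be the part of $u_f$ of $o$-degree $k'$ and weight $<1$.

Consider the terms of $o$-degree $k'$ in $\pi(\iota_fu_f)=0$. They come from a term of $f$ of $o$-degree $\alpha\geq1$ and a term of $u_f$ of $o$-degree $\alpha'>1$, with $\alpha+\alpha'=k'+1$. If $\alpha>1$, then $\alpha,\alpha'<k'$, and the contribution has weight $\geq1$. Therefore $\pi(\iota_gu')=0$. So $u'\in E_g$ has weight $<1<k'$, contrary to Lemma \ref{weights}. We conclude that $f$ is semiquasihomogeneous.

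It remains to bound the weight of $h$. Among the terms of $u_f$ of least weight, the sum of those of least $o$-degree belongs to $E_g$. By Lemma \ref{weights} and (\ref{order}), $u_f$ has weight at least
$$1+\frac{r-\ell_f}{m}+\frac nm-|w|=\beta>1 .$$
The same is then true of $\nu_f(u_f)_0$, and we finish by (\ref{xi}) and Remark \ref{standard}.
\cqd

\begin{corollary}
An isolated hypersurface singularity which is not semiquasihomogeneous has corank at most $\mu_f-\tau_f+2$. If $m\geq3$ and the monodromy of $f$ has infinite order, then $\mu_f-\tau_f\geq r$.
\end{corollary}
\Dem After splitting off squares, $n$ is the corank and $r\geq n-2$. For the second claim, recall that semiquasihomogeneous germs have monodromy of finite order.
\cqd

The bound of Theorem \ref{main} cannot be improved for any pair $(n,m)$ with $r\geq1$.

\begin{proposition}\label{sharp}
Let $(n,m)\neq(2,3)$, and let $g$ be a general form of degree $m$ in the ideal $(X_1,\ldots,X_{n-1})^2$. For large $k$, the germ $f=g+X_n^k$ satisfies $\mu_f-\tau_f=\ell_f=r$ and is not semiquasihomogeneous.
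\end{proposition}
\Dem By Bertini's theorem, the only singular point of the projective hypersurface $g=0$ is a node at $(0:\cdots:0:1)$, and its section by $X_n=0$ is smooth. So $R=\On/(g_{X_1},\ldots,g_{X_{n-1}})$ is a complete intersection of dimension one.

Put $\mathfrak p=(X_1,\ldots,X_{n-1})R$, and write $g_{X_i}=\sum_{j<n}a_{ij}X_j$ for $i<n$. By Wiebe's theorem \cite{Wie}, the annihilator of $\mathfrak p$ is generated by $D=\det(a_{ij})$. Since the point is a node, $D$ is congruent modulo $\mathfrak p$ to a nonzero constant times $X_n^{r+1}$.

Let $q=g_{X_n}\in\mathfrak p$. The module $\mathfrak p/q\mathfrak p$ is supported on the $X_n$-axis and is killed by $D$, so it has finite length. If $cq=0$ in $R$, then $c\mathfrak p$ has finite length and hence vanishes. Thus the annihilator of $q$ is also $(D)$.

We have $A_f=R/(G)$, with $G=q+kX_n^{k-1}$. For large $k$ we have $X_n^{k-1}\mathfrak p\subset\mm q\mathfrak p$, so $G\mathfrak p=q\mathfrak p$ by Nakayama's lemma. It follows that $A_f$ has finite length, and that $\mathfrak p$ kills the class $f=(1-\frac km)X_n^k$ in $A_f$. An equality $X_n^{k+j}=cG$ forces $kc\equiv X_n^{j+1}$ modulo $\mathfrak p$. Therefore
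$$X_n^{k+j}\in(G)\iff X_n^{j+1}q\in G\mathfrak p=q\mathfrak p\iff X_n^{j+1}\in\mathfrak p+(D)\iff j\geq r .$$
This gives $\mu_f-\tau_f=\ell_f=r$.

Suppose that $f=f_0+h$ is semiquasihomogeneous in coordinates $Y_i$, with least weight $w_1$. For each $i$, the polynomial $f_0$ contains a monomial $Y_i^cY_j$ with $c\geq2$, so $w_i<\frac12$. As $k-1\leq\mu_f\leq w_1^{-n}$, the weight $w_1$ is arbitrarily small for large $k$. Then $f$ contains no monomial $Y_1^{m-1}Y_j$, so the node of the tangent cone is the point $(1:0:\cdots:0)$.

Hence the coefficient of $Y_1^{m-2}$ in the tangent cone is a nondegenerate quadratic form in $Y_2,\ldots,Y_n$. For each $i\geq2$ there is thus a $j$ with $w_i+w_j\geq1-(m-2)w_1$, which gives $w_i>\frac13$. So $f_0$ has degree at most $2$ in $Y_2,\ldots,Y_n$, and it is divisible by $Y_1^{m-2}$. As $(n,m)\neq(2,3)$, its singularity is not isolated, a contradiction.
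\cqd

\section{The germs $f\in\On$ with $\mu_f-\tau_f=1$}

In this section there is no restriction on $n$ or on the multiplicity. Two germs are {\it stably contact equivalent} if they define isomorphic hypersurfaces after adding sums of squares of new variables. This relation preserves $\mu$ and $\tau$.

\begin{theorem}\label{one}
An isolated hypersurface singularity satisfies $\mu_f-\tau_f=1$ if and only if it is stably contact equivalent to one of the following:
\begin{enumerate}
\item a cusp $T_{a,b,c}:\ X_1^a+X_2^b+X_3^c+X_1X_2X_3$, with $\frac1a+\frac1b+\frac1c<1$;
\item $f_0+\Hess(f_0)$, where $f_0\in\mm^3$ is quasihomogeneous with an isolated singularity and $\hat c=n-2|w|>1$.
\end{enumerate}
\end{theorem}
\Dem For the cusps, it is classical that $\mu=a+b+c-1=\tau+1$. In the second case, the class of $f$ in $A_f$ is $(1-\hat c)\Hess(f_0)$, which spans the socle.

Conversely, let $\mu_f-\tau_f=1$. We may assume $n\geq2$ and $m\geq3$. Then $\ell_f=1$, and $f$ spans the socle of $A_f$. If $f$ is semiquasihomogeneous, Remark \ref{standard} gives $f=f_0+z\Hess(f_0)$ with $z\in\C^*$ and $\hat c>1$. Using the $\C^*$-action and multiplying $f$ by a constant, we get $z=1$. By Theorem \ref{main}, it only remains to show that $f$ is semiquasihomogeneous or stably equivalent to a cusp when $r\leq1$, that is, when
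$$(n,m)=(2,3),\ (2,4)\ \mbox{or}\ (3,3).$$

In any coordinates, $u_f$ is a single term with exponent $(-1,\ldots,-1)$. Its degree is $n-2|v|$ and its weight is $n-2|w|$.

We claim that $f$ is semiquasihomogeneous if the hypotheses of Lemma \ref{exist} hold for some $v$. Indeed, after perturbing $v$ we have an Euler cocycle, and still $n-2|v|>1$. Write $(1,\ldots,1)$ as a combination, with coefficients $y_i$, of the exponents of the monomials $X_i^{c_i}X_{j(i)}$ in (\ref{rel}). This amounts to the equations
$$y_l=\frac1{c'_l}\Big(1-\sum_{i\neq l,\ j(i)=l}y_i\Big),$$
where $c'_l=c_l+1$ if $j(l)=l$, and $c'_l=c_l$ otherwise. Since $n\leq3$, the right-hand side maps $[0,\frac12]^n$ to itself. By Brouwer's theorem there is a solution with all $y_i\geq0$. Then (\ref{rel}) gives $|w|=\sum y_i\leq|v|$. So $u_f$ has weight $>1$, and the claim follows from Proposition \ref{criterion}.

To find $v$, we use the following consequence of (\ref{xi}). Suppose that $f$ has degree $\geq1$, with part $g$ of degree $1$, and that $n-2|v|>1$. If $\xi$ has terms of degree $<1$, then its part of least degree kills $g$. Otherwise, its part $\xi^0$ of degree $1$ satisfies $\xi^0(g)=g$.

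\medskip\noindent{\bf Case i:} $(n,m)=(2,4)$ or $(3,3)$.

Let $g$ be the form defining the tangent cone. If $g=0$ is projectively smooth, then $f$ is semiquasihomogeneous. If it is singular and has only nodes (double roots, for $n=2$), then $f$ is stably equivalent to a cusp by Arnold's classification \cite[Chapters 15 and 16]{AGV}. Up to a linear change, the remaining forms are listed below, each with a vector $\lambda$ whose entries add up to $0$.
\begin{center}
\begin{tabular}{|c|c|}
\hline
$g$ & $\lambda$\\ \hline
$X_1X_2^3$,\ \ $X_2^4$ & $(-1,1)$\\
$X_1^3+X_2^2X_3$ & $(1,4,-5)$\\
$X_2^2X_3+X_1^2X_2$ & $(0,1,-1)$\\
$X_1^3+X_2^3$,\ \ $X_1^2X_2$ & $(1,1,-2)$\\
$X_1^3$ & $(2,-1,-1)$\\ \hline
\end{tabular}
\end{center}
Each $g$ is $\lambda$-homogeneous of some $\lambda$-degree $d>0$. By inspection, the polynomials $X_ig_{X_j}$ with $\lambda_i<\lambda_j$ are linearly independent.

Take $v_i=(1+\varepsilon\lambda_i)/(m+\varepsilon d)$, with $\varepsilon>0$ small. Then $f-g$ has degree $>1$, and $n-2|v|>n-\frac{2n}m=1$. By Lemma \ref{vanish}, the terms of $\xi$ of degree $\leq1$ are linear. By the linear independence above, none of them has degree $<1$. So the claim applies.

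\medskip\noindent{\bf Case ii:} $(n,m)=(2,3)$.

Up to contact equivalence, $f=X_2^3+p(X_1)X_2+q(X_1)$. Let $k=\min\{\frac12\operatorname{ord}p,\frac13\operatorname{ord}q\}$. If $k\leq2$, the same classification shows that $f$ is simple, of type $J_{10}$, or stably equivalent to a cusp $T_{2,3,c}$.

If $k>2$, take $v=(\frac1{3k},\frac13)$. Then $2-2|v|>1$, and
$$g=X_2^3+p_0X_1^{2k}X_2+q_0X_1^{3k}\qquad\mbox{with}\ (p_0,q_0)\neq(0,0).$$
A homogeneous field of degree $<1$ has the form $c\,\partial_1+c'X_1^j\partial_2$. If it kills $g$, the coefficient of $X_2^2$ gives $c'=0$, and then $c=0$. So $\xi$ has degree $\geq1$. The coefficient of $X_2^2$ in $\xi^0(g)=g$ shows that $\xi^0$ has no term $X_1^k\partial_2$. Hence $\xi^0$ is linear, and the claim applies again.
\cqd

\section{The set $\mathcal R_f$ for small $\mu_f-\tau_f$}

Let $H''=\Omega^n/df\wedge d\Omega^{n-2}$ be the Brieskorn lattice, and let $H'=\partial_t^{-1}H''$, so that $H''/H'\simeq A_f$. The operator $t$ acts as multiplication by $f$, and for every vector field $\zeta$ we have
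\begin{equation}\label{div}
\partial_t[\zeta(f)dX]=[(\operatorname{div}\zeta)dX].
\end{equation}
The saturations $\widetilde{H''}$ and $\widetilde{H'}$ under $\partial_tt$ satisfy $\widetilde{H'}=\partial_t^{-1}\widetilde{H''}=t\widetilde{H''}$. By Malgrange \cite{M}, $\widetilde b_f$ is the minimal polynomial of $-\partial_tt$ on $\widetilde{H''}/\widetilde{H'}$.

If $f$ is semiquasihomogeneous, the $\mathcal V$-filtration is induced by the weight filtration. Moreover, $\partial_tt$ acts by the scalar $\alpha+|w|$ on the graded piece of the Gauss--Manin system which corresponds to functions of weight $\alpha$ (see \cite[Remarks 1.1a and 1.1b]{MS2}).

Write $h=\sum h_\gamma$, with $h_\gamma$ of weight $\gamma$, and put $h'=S(f)-f=\sum(\gamma-1)h_\gamma$. Let $\mathcal I\subset A_{f_0}$ be the graded ideal generated by the $h_\gamma$. The next proposition is the first-order case of the computations in \cite{BGMM} and \cite{MS2}. We give a direct proof.

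\begin{proposition}\label{first}
Suppose that $h$ has weight $\geq\beta$, where $2\beta>\hat c+1$. Then $\mu_f-\tau_f=\dim h'A_{f_0}$ and $\Delta_f=\dim\mathcal I$. The roots of $\widetilde b_f$ are simple, and
\begin{equation}\label{formula}
\mathcal R_f=\{-\alpha-|w|;\ (A_{f_0}/\mathcal I)_\alpha\neq0\}\ \cup\ \{1-\alpha-|w|;\ \mathcal I_\alpha\neq0\}.
\end{equation}
\end{proposition}
\Dem If a field $\zeta$ has weight $\geq\beta$, then $\zeta(h)$ has weight $\geq2\beta-1>\hat c$. By Remark \ref{standard}, $J(f)$ and $J(f_0)$ therefore have the same elements of weight $\geq\beta$. We may thus regard $\mathcal I$ as an ideal of $A_f$, and $fA_f=h'A_f\simeq h'A_{f_0}$.

Let $L\subset H''$ be the preimage of $\mathcal I$. If $p$ has weight exactly $\alpha$, then (\ref{div}) applied to $pS$ gives
$$\partial_tt[p\,dX]=(\alpha+|w|)[p\,dX]-\partial_t[h'p\,dX].$$
For $\alpha\geq\beta$ we have $h'p=\zeta(f)$, with $\zeta$ of weight $>\hat c+1$. Then $\operatorname{div}\zeta$ has weight $>\hat c$ and lies in $J(f)$, so
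\begin{equation}\label{diag}
\partial_tt[p\,dX]\equiv(\alpha+|w|)[p\,dX]\pmod{H'}.
\end{equation}
We also have $H'+\partial_ttH'=H'+tH''\subset L$. Hence $L$ is stable under $\partial_tt$, and $\widetilde{H'}\subset L$.

On the other hand, $\widetilde{H'}$ contains $[h'p\,dX]$ for every monomial $p$. By (\ref{diag}) and a Vandermonde argument, it contains each $[h_\gamma p\,dX]$. Thus $\widetilde{H'}=L$ and $\Delta_f=\dim L/H'=\dim\mathcal I$.

Finally, consider the chain $\widetilde{H'}=L\subset H''\subset\partial_tL=\widetilde{H''}$. Its quotients are $A_f/\mathcal I$ and $\partial_t(L/H')$. Passing to the graded spaces for the $\mathcal V$-filtration, which $\partial_t$ lowers by one, we obtain (\ref{formula}) and the simplicity of the roots.
\cqd

Theorem \ref{main} turns this into a statement about arbitrary germs.

\begin{theorem}\label{roots}
Let $f\in\On$ have an isolated singularity of multiplicity $m\geq3$. Suppose that $0<2(\mu_f-\tau_f)\leq r$, or only that $0<2\ell_f\leq r$. Then, in suitable coordinates, $f=f_0+h$ is semiquasihomogeneous and all the conclusions of Proposition \ref{first} hold. In particular, $\widetilde b_f$ is given by (\ref{formula}).
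\end{theorem}
\Dem Theorem \ref{main} applies. For the number $\beta$ given there, the inequality $2\beta>\hat c+1$ is equivalent to $(n-1)(m-2)>2\ell_f$, that is, to $2\ell_f\leq r$.
\cqd

For plane branches, our results take the following form.

\begin{corollary}
Let $f\in\mathcal O_2$ define a branch of multiplicity $m$. If $\sharp\Lambda_f\setminus\Gamma_f\leq m-4$, then $\Gamma_f=\langle m,d\rangle$ for some $d$. If $0<2\,\sharp\Lambda_f\setminus\Gamma_f\leq m-3$, we can write $f=X_2^m-X_1^d+h$ so that $\mathcal R_f$ consists of the numbers
$$\epsilon_{ij}-\frac{i+1}d-\frac{j+1}m,\qquad0\leq i\leq d-2,\quad0\leq j\leq m-2,$$
where $\epsilon_{ij}=1$ if some monomial of $h$ divides $X_1^iX_2^j$, and $\epsilon_{ij}=0$ otherwise.
\end{corollary}
\Dem Here $r=m-3$, and the principal part of a semiquasihomogeneous branch can be taken to be $X_2^m-X_1^d$. In Remark \ref{standard}, choose the complement spanned by the monomials in the statement. Their weights are distinct, so $\mathcal I$ is generated by the monomials of $h$.
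\cqd

\section{$\Delta_f$ {\it versus} $\mu_f-\tau_f$}

To bound $\Delta_f$ from above, we use K.~Saito's higher residue pairing (see \cite[2.7]{MS1}). Put $z=\partial_t^{-1}$. This is a sesquilinear pairing $P$ on $H''[\partial_t]$, with values in $\C\{\!\{z\}\!\}[z^{-1}]$, such that
$$P(zx,y)=-P(x,zy)=zP(x,y),\qquad P(tx,y)-P(x,ty)=z^2\partial_zP(x,y),$$
and $z^{-n}P$ is perfect on the free $\C\{\!\{z\}\!\}$-module $H''$. These identities imply
\begin{equation}\label{pairing}
P(\partial_ttx,y)+P(x,\partial_tty)=z\partial_zP(x,y).
\end{equation}

\begin{theorem}\label{converse}
Let $f\in\On$ have an isolated singularity of multiplicity $m\geq3$. If $\mu_f-\tau_f\leq r$, or only $\ell_f\leq r$, then
$$\mu_f-\tau_f\ \leq\ \Delta_f\ \leq\ \binom{\ell_f+n-1}{n}\ \leq\ \binom{\mu_f-\tau_f+n-1}{n}.$$
\end{theorem}
\Dem The first inequality is (\ref{HSineq}). Put $\ell=\ell_f$. By (\ref{order}) and Lemma \ref{vanish}, $\Theta^f$ has $o$-degree $\geq1$. For $p\in\mm^\ell$, the cocycle $p\,\Theta^f$ has $o$-degree $\geq1+\frac\ell m$ and is killed by $\pi$. By Lemma \ref{stairs}, $pf=\zeta(f)$ for a field $\zeta$ with coefficients in $\mm^{\ell+1}$. By faithful flatness, $\zeta$ can be taken convergent.

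It follows from (\ref{div}) that the image $M$ of $\mm^\ell\Omega^n$ in $H''$ is stable under $\partial_tt$. Since $z[\mm^j\Omega^n]\subset[\mm^{j+1}\Omega^n]$ for all $j$, it is a $\C\{\!\{z\}\!\}$-submodule containing $z^\ell H''$. Its dual lattice
$$M^\vee=\{y;\ P(M,y)\subset z^n\C\{\!\{z\}\!\}\}$$
contains $H''$, and it is stable under $\partial_tt$ by (\ref{pairing}). Hence $\widetilde{H''}\subset M^\vee$, and
$$\Delta_f\leq\dim M^\vee/H''=\dim H''/M\leq\dim\On/\mm^\ell=\binom{\ell+n-1}{n}.$$
\cqd

The upper bound is attained for every $n\geq2$ and every value of $\mu_f-\tau_f$.

\begin{example}\label{equality}
Fix $k\geq1$, and let $f_0=\sum X_i^{a_i}$, with the $a_i$ large and pairwise coprime. For $0\leq j<k$, put
$$p_j=\sum_{b\in\mathbb N^n,\ |b|=j}\ \prod_iX_i^{a_i-2-b_i}.$$
Let $f=f_0+h$, where $h$ is chosen so that $h'=p_{k-1}$. As the $a_i$ grow, $\hat c$ and the weights of the monomials of $h$ tend to $n$. So Proposition \ref{first} applies, and $k\leq r$.

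In $A_{f_0}$ we have $X_ip_j=p_{j-1}$ for $j\geq1$, and $X_ip_0=0$. Thus $\mu_f-\tau_f=k$. The monomials of $h$ have distinct weights, so $\mathcal I$ is spanned by all the monomials of $p_0,\ldots,p_{k-1}$. Therefore $\Delta_f=\binom{k+n-1}{n}$.

For $n=2$, the extremal pairs $(\mu_f-\tau_f,\Delta_f)=(1,1)$, $(2,3)$ and $(3,6)$ already occur in the class $\Gamma=\langle6,7\rangle$, as the table in \cite[Example 5.1]{GH} shows.
\end{example}

We do not know whether $\Delta_f$ is bounded in terms of $n$ and $\mu_f-\tau_f$ when $\ell_f>r$.

\end{document}
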